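\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}

\title[Sporadic simplicial arrangements]{Sporadic simplicial arrangements have quadratically many double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Silva constructed a sporadic simplicial arrangement $\A_{51}$ of $51$ lines, leaving open whether sporadic arrangements can be arbitrarily large. We prove two restrictions that hold at every size. A sporadic simplicial arrangement of $n$ lines has at least $cn^2$ double points, for an absolute constant $c>0$, and all its vertices have multiplicity $o(n)$. The first bound has the optimal order. It extends Panov and Tahar's asymptotic classification from $O(n)$ double points to $cn^2$. We also prove that $\A_{51}$ is the only real realization of its intersection lattice, up to projective equivalence.
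\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $n$ lines in $\PP^2(\R)$, and let $t_r$ be the number of its vertices of multiplicity $r$. We call $\A$ \emph{simplicial} when all its chambers are triangles. Three infinite families are known: the near-pencils, and the families $\mathcal R(1)$ and $\mathcal R(2)$ built from regular polygons. Every other simplicial arrangement is \emph{sporadic}.

The sporadic examples of Gr\"unbaum~\cite{Gru09} and Cuntz~\cite{Cun12,Cun22} have at most $37$ lines, and Cuntz and M\"ucksch~\cite{CM19} conjectured that this bound holds in general. Silva~\cite{Sil26} disproved the conjecture with an icosahedral arrangement $\A_{51}$ of $51$ lines. Whether there are finitely many sporadic arrangements remains open. The members of the three infinite families have $O(n)$ double points and a vertex of multiplicity at least $\lfloor n/2\rfloor$. By contrast, $\A_{51}$ has $120$ double points and maximum multiplicity $6$.

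The closest earlier result on finiteness is due to Panov and Tahar~\cite[Theorem~1.5]{PT24}: for each $K$, only finitely many sporadic arrangements satisfy $t_2\le Kn$. It rests on the structure theorem of Green and Tao~\cite{GT13}, which applies up to $t_2\le n(\log\log n)^c$. Green and Tao remark that such a structure might persist whenever $t_2=o(n^2)$. We reach this whole range for simplicial arrangements. Throughout, arrangements are counted up to combinatorial equivalence.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] There is an absolute constant $c>0$ such that every sporadic simplicial arrangement of $n$ lines satisfies $t_2\ge cn^2$.
\item[(b)] For every $\delta>0$, only finitely many sporadic simplicial arrangements have a vertex of multiplicity at least $\delta n$.
\end{enumerate}
\end{theorem}

For simplicial arrangements other than near-pencils, Geis~\cite{Gei18} proved that $t_2\le(\binom n2+6)/7$ and $\max(t_2,t_3)>(n^2+3n)/27$. The first inequality shows that the order $n^2$ in (a) is optimal. We also settle the rigidity question left aside in~\cite[Remark~5.1]{Sil26}.

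\begin{theorem}\label{thm:rigid}
Every real arrangement with the intersection lattice of $\A_{51}$ is projectively equivalent to $\A_{51}$. Every subfield of $\mathbb C$ over which this lattice is realizable contains a root of $s^4-s^2-1$.
\end{theorem}

We do not construct an example with more than $51$ lines, and we do not prove finiteness. Theorem~\ref{thm:main} reduces the finiteness question to arrangements with quadratically many double points and sublinear multiplicities. We obtain no numerical value for $c$.

Section~\ref{sec:patch} attaches a cubic curve to each large patch of triple points. Section~\ref{sec:cubics} shows that boundedly many cubics account for almost all patches that are not copies of the equilateral lattice, and Section~\ref{sec:lattice} bounds the number of those copies. Section~\ref{sec:mult} proves Theorem~\ref{thm:main}(b), from which Section~\ref{sec:proof} deduces (a). Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}.

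\section{Triangular patches and cubic curves}\label{sec:patch}

We identify lines with points of the dual plane, and in this sense speak of lines lying on a curve. Write $m(x)$ for the multiplicity of a vertex $x$. Melchior's inequality~\cite{Mel41} says that every arrangement other than a pencil satisfies
\begin{equation}\label{eq:melchior}
 \Delta(\A):=\sum_x\bigl(3-m(x)\bigr)-3\ge0,
\end{equation}
with equality exactly in the simplicial case. From now on $\A$ is simplicial and is not a near-pencil. Then no two double points are adjacent~\cite[Lemma~2.2]{PT24}, and
\begin{equation}\label{eq:weight}
 t_2=3+\sum_{r\ge4}(r-3)t_r,\qquad \sum_{r\ne3}r\,t_r\le6t_2 .
\end{equation}

Let $R\ge20$ and $n>100R$. A vertex $x$ is \emph{$R$-deep} if all vertices within graph distance $10R$ of $x$ are triple points. A shortest path to a non-triple vertex runs through vertices of degree six. By~\eqref{eq:weight}, therefore, all but $O_R(t_2)$ vertices are $R$-deep.

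Unfold the chambers around a deep vertex $x$ onto the triangular lattice. This gives three \emph{families} of lines $u_i,v_i,w_i$, $|i|\le R$, such that $u_i,v_j,w_k$ meet in a triple point whenever $i+j+k=0$, and $x=u_0\cap v_0\cap w_0$. We call them the \emph{patch} of $x$. These lines are distinct. Indeed, members of different families cross transversally, and if $u_i=u_{i'}$ with $i\ne i'$, then $v_0$ closes up after at most $2R$ triple points, giving $n\le4R+1$.

We shall use the following observation twice.
\begin{quote}
$(*)$ If a set of lines contains the same number of members of each of these triples, then each family is contained in the set or disjoint from it.
\end{quote}
To see this, let $e$ be the indicator function of the set. Then $e(u_{i+1})-e(u_i)=e(v_{j+1})-e(v_j)$ whenever $|i+j+1|\le R$. So $e$ is an arithmetic progression along each family, and is therefore constant there.

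The construction of the cubic in the next lemma is that of Green and Tao~\cite[Section~4]{GT13}.

\begin{lemma}\label{lem:cubic}
The lines of the patch of $x$ are smooth points of a real cubic $C(x)$. An irreducible component of degree $d$ carries exactly $d$ of the three families.

If the component $X$ carrying the $u_i$ is a line or a conic, then the $u_i$ are consecutive in the cyclic order of $\A\cap X$. Moreover, $u_{i+1}=Tu_i$ for a M\"obius transformation $T$ of $X$ whose fixed points are the singular points of $C(x)$ on $X$. In particular, these singular points are determined by $X$ and $u_0$.
\end{lemma}

\begin{proof}
Apply Chasles's theorem to the six neighbours of the vertex $(i,j,k)$. It shows that a cubic through eight of the nine points $u_{i+e},v_{j+e},w_{k+e}$, $|e|\le1$, contains the ninth. Hence some real cubic $C(x)$ contains $u_2$ and all points with indices in $[-1,1]$. The centres $(1,0,-1)$, $(1,-1,0)$, $(0,1,-1)$, $(0,-1,1)$, $(-1,1,0)$ give the remaining indices $\pm2$. For $s\ge2$, the centre $(s,-\lfloor s/2\rfloor,-\lceil s/2\rceil)$ and its symmetric images extend the range from $[-s,s]$ to $[-s-1,s+1]$.

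The dual line through a triple is not a component of $C(x)$. Otherwise the other points would lie on a conic, although they contain more than two collinear triples on distinct lines. Each triple is therefore a transversal intersection of $C(x)$ with a line. The first two assertions follow from B\'ezout's theorem and $(*)$.

If $X$ is a line, its members are parametrized by their intersections with $v_0$. The edge of $v_0$ between $u_i$ and $u_{i+1}$ shows that they are consecutive. If $X$ is a conic, we may suppose that it also carries the $v_j$. The same parametrization then gives an arc from $u_i$ to $u_{i+1}$ with no member of $\A$ in its interior, except possibly $v_0$. Repeat this with $v_1$. The two arcs cannot be complementary, so they coincide and are empty.

Finally, let $T$ be the composition of the projections from $v_0$ and $v_{-1}$, which send $u_i\mapsto w_{-i}\mapsto u_{i+1}$. It is a nontrivial translation for the group law of the cubic, so it fixes exactly the singular points on $X$. Up to inversion, $T$ is determined by $u_0$ and its next three neighbours in $\A\cap X$.
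\end{proof}

Fix one such $C(x)$ for each deep vertex. We call $x$ \emph{additive} if $C(x)$ consists of three concurrent lines.

\section{Boundedly many cubics}\label{sec:cubics}

\begin{proposition}\label{prop:cubics}
For every $\varepsilon>0$ there are $R_0$ and $s$ with the following property. If $R\ge R_0$ and $n$ is large, then after discarding at most $\varepsilon n^2$ vertices, the non-additive $R$-deep vertices $x$ have at most $s$ distinct cubics $C(x)$.
\end{proposition}

We apply the next lemma at a sequence of scales. The use of cuttings to localize incidence counts goes back to~\cite{CEGSW90}.

\begin{lemma}\label{lem:step}
Let $M$ be large, let $0<\beta<1$, and let $S\subseteq\A$ with $|S|\le M$. Let $V$ be a set of non-additive deep vertices whose three lines belong to $S$. Suppose that, for $x\in V$, each component of $C(x)$ contains at least $M^{3/5}$ members of $S$.
\begin{enumerate}
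\item[(a)] After discarding $O(\beta M^2+M^{9/5})$ vertices of $V$, only $O(\beta^{-3})$ cubics occur.
\item[(b)] After discarding $O(M^{2-1/40})$ vertices of $V$, each component of each remaining $C(x)$ contains at least $M^{9/10}$ members of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an irreducible curve of degree at most three \emph{rich} if it contains at least $M^{3/5}$ members of $S$. Two rich curves share at most nine points. There are thus at most $2M^{2/5}$ of them, since $\lceil2M^{2/5}\rceil$ would cover $2M-O(M^{4/5})>M$ points. Only $O(M^{4/5})$ members of $S$ lie on two rich curves. Discard the $O(M^{9/5})$ vertices on these lines.

Every line $a$ through a remaining vertex $x$ lies on a unique rich curve $X(a)$, which is a component of $C(x)$. If $X(a)$ is a line, the \emph{keys} of $a$ are the singular points of $C(x)$ on it. Otherwise its only key is the curve $C(x)$. By Lemma~\ref{lem:cubic}, the keys depend on $a$ but not on $x$. For a conic, this uses the fact that the singular points determine the residual line.

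Each line has at most two keys. Each $C(x)$ is determined by at most three keys, every one of which is shared by two of the lines through $x$. For a union of three lines these keys are the three corners, which are distinct because $x$ is not additive. Keys held by fewer than $\beta M$ lines account for at most $2\beta M^2$ pairs of lines, and there are at most $2/\beta$ other keys. This proves (a).

For (b), take $\beta=M^{-1/40}$, so that $O(M^{3/40})$ components remain. Those with fewer than $M^{9/10}$ members of $S$ contain $O(M^{39/40})$ lines in total. Discard the vertices on these lines.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubics}]
Choose an affine chart containing all vertices. We use Chazelle's hierarchical cuttings~\cite{Cha93}; see also~\cite{Mat93}. For an absolute constant $D>1$, and for $D^j\le n$, there are subdivisions $\Xi_0,\Xi_1,\dots$ of the plane into possibly unbounded triangles, with the following properties. Each refines the preceding one, and $\Xi_0$ is the whole plane. The subdivision $\Xi_j$ has $O(D^{2j})$ cells, and the interior of each is met by at most $M_j=n/D^j$ lines.

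Fix a large $M_*$. Choose $J$ with $M_*\le M_J<DM_*$, and let $R_0>DM_*+2$. The boundary of a cell of $\Xi_J$ contains $O(M_J)$ vertices, because each vertex there, other than a corner, lies on a line entering the cell. Discard these vertices.

Suppose that a cell $\sigma\in\Xi_J$ contains a deep vertex $x$ in its interior. A segment from $x$ inside $\sigma$ crosses at most $M_J$ lines, so it stays in the patch of $x$. Every vertex inside $\sigma$ thus lies on one line of each family. If fewer than $M_J^{9/10}$ lines of some family enter $\sigma$, then $\sigma$ contains at most $M_J^{19/10}$ vertices, and we discard them. The following now holds for $j=J$:
\begin{quote}
for each remaining $x$, every component of $C(x)$ contains at least $M_j^{9/10}$ lines entering the cell of $\Xi_j$ that contains $x$.
\end{quote}
Since $M_j^{9/10}\ge M_{j-1}^{3/5}$, Lemma~\ref{lem:step}(b) passes from $j$ to $j-1$. The total number of discarded vertices is
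\[
 O\Bigl(\sum_{j\le J}D^{2j}M_j^{2-1/40}\Bigr)=O\bigl(n^2M_*^{-1/40}\bigr).
\]
Choose $M_*$ so that this is below $\varepsilon n^2/2$. Finally apply Lemma~\ref{lem:step}(a) with $S=\A$ and with $\beta$ a small multiple of $\varepsilon$.
\end{proof}

\section{Patches of the equilateral lattice}\label{sec:lattice}

\begin{proposition}\label{prop:additive}
If $R$ exceeds an absolute constant, then there are $O(t_2)$ additive $R$-deep vertices.
\end{proposition}

\begin{proof}
Let $x$ be additive. Its families belong to three pencils with collinear centres. Send the line of centres to infinity. By Lemma~\ref{lem:cubic}, each family is then equally spaced. We may therefore choose affine coordinates, with origin $x$, in which the patch consists of lines of the unit equilateral tiling. We call the lines and vertices of the full tiling \emph{lattice lines} and \emph{lattice points}.

Call a line \emph{tame} if it contains two lattice points at distance at most $8$, and \emph{wild} otherwise. Tame lines form finitely many equally spaced parallel classes. A \emph{flaw} is a lattice line not in $\A$, or a line of $\A$ that is not a lattice line.

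Fix a small absolute constant $\alpha>0$ and put $\eta=\alpha^2$. Let $B(t)$ be the open disc of radius $t$ about $x$. Let $\rho$ be maximal such that no wild line of $\A$ meets $B(\rho)$ and, for every $t\le\rho$, at most $\eta t$ flaws meet $B(t)$. The unit triangles of the patch are chambers, so $\rho\ge R/2$. Also $\rho<\infty$, because $\A$ is finite.

\smallskip
\emph{Step 1: no wild line of $\A$ is tangent to $B(\rho)$.}
Suppose that one is, and rotate so that it touches the top of the disc. Let $\Omega\supseteq B(\rho)$ be the convex region cut out by the wild lines of $\A$. Consider the arc of its upper boundary over $[-\alpha\rho,\alpha\rho]$. Its heights lie between $(1-\alpha^2)\rho$ and $\rho$.

Call a line \emph{flat} if its slope has absolute value at most $10\alpha$. Every line that meets the arc and misses $B(\rho)$ is flat, and so is every chord of the arc. Only $O(\alpha^2\rho)$ flat tame lines meet the arc, and at most $\alpha^2\rho$ flaws meet $B(\rho)$. All these lines are tame, so each meets the arc at most twice. For small $\alpha$ there is therefore a subarc $I$ of length $100$ that meets none of them. Every lattice line meeting $I$ then belongs to $\A$. Conversely, every line of $\A$ that meets $I$ and enters $\Omega$ is a non-flat lattice line.

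Work in the middle third of $I$. Two lattice directions make angles of at least $30^\circ$ with the horizontal. Hence each edge, together with the chamber below it, lies in a unit rhombus. In particular, edges have length less than $2$.

Each vertex lies on a lattice line. Otherwise it would be a corner of $\Omega$ through which no line of $\A$ enters $\Omega$. The third side of the chamber at that corner would be a flat line entering $\Omega$, which is excluded.

Four consecutive vertices cannot each lie on just one lattice line. The three triangles below the intervening edges would then share their apex, and four distinct lattice lines would pass through it. Thus $I$ contains two lattice points at distance less than $8$. The line joining them is flat and tame, contrary to the choice of $I$.

\smallskip
\emph{Step 2: the disc contains many non-triple vertices.}
By Step 1 and the maximality of $\rho$, between $\eta\rho-O(1)$ and $\eta\rho$ flaws meet $B(\rho)$, and all are tame. Let $\eta'$ be a sufficiently small absolute multiple of $\eta$. Since tame lines are equally spaced, at least $\eta\rho/2$ of these flaws meet $B((1-\eta')\rho)$.

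Each of the latter contains at least a constant times $\sqrt\eta\,\rho$ lattice points of $B(\rho)$, and other flaws pass through at most $\eta\rho$ of them. A lattice point on exactly one flaw has multiplicity $2$ or $4$. For small $\alpha$, the disc therefore contains at least $\eta^2\rho^2/2$ non-triple vertices, each lying on at least two lattice lines of $\A$. One of those lines passes at distance less than $\sqrt3\rho/2$ from $x$. Inside $B(\rho)$, it crosses the two lattice lines through $x$ that are not parallel to it.

\smallskip
\emph{Step 3: counting.}
Fix a small absolute constant $\kappa>0$. For a set $S$ of vertices, let $S^*$ be the union of all intervals of consecutive vertices, on lines of $\A$, in which $S$ has density at least $\kappa$. A union of intervals has a subcover of overlap at most two, so
\[
 |S^*|\le\frac2\kappa\sum_{y\in S}m(y).
\]
Take $S$ to be the set of non-triple vertices. Applying this inequality twice, with~\eqref{eq:weight}, gives $|S^{**}|=O(t_2)$.

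Only $O(\rho)$ lines of $\A$ meet $B(\rho)$, so every chord contains $O(\rho)$ vertices. By Step 2, a constant times $\rho$ parallel lattice lines have chords in which $S$ has density at least $\kappa$, and these chords cross one line of $\A$ through $x$. The crossings belong to $S^*$. Hence $x\in S^{**}$.
\end{proof}

\section{Vertices of large multiplicity}\label{sec:mult}

Suppose that Theorem~\ref{thm:main}(b) fails. Then there is a sequence of sporadic arrangements, with $n\to\infty$, each having a vertex of multiplicity $r\ge\delta n$. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

Lift the arrangement to the sphere, with the given vertex at the poles. The $r$ \emph{radial} lines through it give $2r$ \emph{meridians}. In cylindrical coordinates, every other line is a \emph{graph} $z=p_1\cos\theta+p_2\sin\theta$. Two graphs cross once in each half-turn. The points $(p_1,p_2)$ form a set $P$ in an affine chart of the dual plane, and the radial lines lie on its line at infinity $L$.

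The vertices $\ell_1,\dots,\ell_h$ of the convex hull of $P$, in cyclic order, are the \emph{hull lines}. They contribute the sides of the upper envelope of the graphs. This envelope bounds the union of the chambers at the north pole, and $h\ge r$ by~\cite[Proposition~2.5]{PT24}. No three hull lines are concurrent. After leaving the envelope, $\ell_i$ crosses $\ell_{i+1},\ell_{i+2},\dots$ in this order. We denote these crossings by $x_{i,i+1},x_{i,i+2},\dots$.

Fix $G\subseteq P$. The \emph{level} of a vertex or an open edge is the number of graphs of $G$ strictly above it. The \emph{depth} of $p\in G$ is the least level of its edges. A crossing of $p,q\in G$ is \emph{$K$-visible} if each of $p,q$ has an edge of level at most $K$ at that crossing. The following bound is of the same kind as that of Alon and Gy\H{o}ri~\cite{AG86}.

\begin{lemma}\label{lem:visible}
Each $q\in G$ takes part in at most $12(K+1)$ $K$-visible crossings.
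\end{lemma}

\begin{proof}
In a half-open half-turn of $q$, let $y,y'$ be the first and last vertices carrying such crossings. A graph of $G$ crossing $q$ strictly between them passes above $y$ or above $y'$, so there are at most $2K$ such graphs. At each of $y,y'$, at most $2(K+1)$ graphs of $G$ have an edge of level at most $K$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $G$ be either $P$ or the set of non-hull graphs, and put $H=\A\setminus G$. Suppose that $|G|/n$ is bounded away from zero. Suppose also that, among the vertices on at least two lines of $H$, only $o(n^2)$ lie on a line of $G$ or have a neighbour that does.
\begin{enumerate}
\item[(a)] For fixed $R$, at least a constant times $n^2$ vertices are $R$-deep with one family in $H$ and two in $G$.
\item[(b)] If $G=P$, then for each fixed $k_0$ at most $r+o(n)$ graphs have depth at most $k_0$.
\end{enumerate}
\end{lemma}

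\begin{proof}
Let $N(k)$ count the members of $G$ of depth at most $k$, and fix a small $\eta>0$. Among the numbers $\lfloor\eta^j|G|\rfloor$, $1\le j\le\lceil1/\eta\rceil+1$, there are consecutive ones $K>k$ with $N(K)-N(k)\le\eta n$. Note that $K/n$ is bounded away from zero.

Cut each graph of depth at most $k$ at an interior point of an edge of least level, and at the antipodal point. The half preceding the first point has type \emph{rising}, and the other half has type \emph{falling}. The remaining members of $G$ have no type. Lines of $H$ form a third type.

Call a $K$-visible crossing \emph{bad} unless it is between a rising and a falling half. If two rising halves cross, the one that is lower afterwards is still lower at its cut point of least level. There are thus at most $kn$ such crossings, and likewise for falling halves. By Lemma~\ref{lem:visible}, there are $O(\eta nK)$ bad crossings in all.

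At a vertex $x$, let $\mu(x)$ count the graphs of $G$ with an edge of level at most $K$, and let $b(x)$ count the bad crossings. The inequality $aa'\le1+2\binom a2+2\binom{a'}2$ gives $\mu(x)^2=O(1+b(x))$.

Call a vertex of level at most $K-2$ \emph{exceptional} if it carries a bad crossing, ends an edge containing a cut point, or lies on two lines of $H$. Let $E$ consist of the exceptional vertices that lie on a line of $G$ or have a neighbour that does. By the hypothesis, for large $n$,
\begin{equation}\label{eq:exceptional}
 \sum_{x\in E}\bigl(1+\mu(x)^2\bigr)=O(\eta nK).
\end{equation}
Away from the poles, a vertex lies on at most three lines of $H$. Hence $O(\eta nK)$ edges of level at most $K$ end in $E$.

A non-exceptional vertex of level at most $K-2$ lies on a line of $G$. It is a double point, or a triple point with one line of each type. Consider such a double point, of level at most $K-4$. If no neighbour were exceptional, all four neighbours would be triple points with one line of each type. The sides opposite to it in its four chambers would then all have the same type. Two of these sides meet at each neighbour, a contradiction. So the double point has an exceptional neighbour.

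The level rises by at most two at each step away from a non-exceptional vertex. It follows that, with $O_R(\eta nK)$ exceptions, every vertex of level at most $K/2$ on a line of $G$ has only triple points with three types within distance $10R$. By $(*)$, its patch is as in (a). On each meridian, the vertices of level at most $K/2$ satisfy $\sum\mu(x)\ge K/2$. By~\eqref{eq:exceptional}, there are therefore at least $rK/2-O_R(\eta nK)$ vertices of the required kind. Taking $\eta$ small proves (a).

For (b), follow each falling half until its level first exceeds $K/2$. At a non-exceptional vertex the level increases by at most one, and only if a rising half is crossed. At an exceptional vertex $x$, either it increases by at most $\mu(x)$, or $\mu(x)\ge K/2$. At most $\mu(x)$ of these paths visit $x$.

By~\eqref{eq:exceptional}, at least $N(k)(K/2-k)-O(\eta nK)$ non-exceptional vertices of level at most $K/2$ lie on two graphs. All but $O(\eta nK)$ of them are triple points and so lie on meridians. Each meridian contains at most $K/4+1$ of them. Thus $N(k)\le r+O(\eta n)$. Since $k\to\infty$ and $\eta$ is arbitrary, (b) follows.
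\end{proof}

A \emph{block} is a sequence of $R$ points on a real arc of a curve $X$, equally spaced in the coordinate $\int\omega$. Here $X$ is $L$ or a smooth conic, and $\omega$ is a real rational differential on $X$ without zeros. It has two poles, counted with multiplicity, which we require to lie off the arc. If $X$ is a conic, we require them to be $X\cap L$.

\begin{lemma}\label{lem:convex}
Let $B\subset X$ and $B'\subset X'$ be blocks, with $X$ a conic, and let $\xi\notin L\cup B\cup B'$. Then $\xi$ is collinear with $O(R^{2/3})$ pairs of distinct points $(b,b')\in B\times B'$, apart from the following exceptions:
\begin{enumerate}
\item[(i)] if $X'=X$, the pole of $L$ with respect to $X$;
\item[(ii)] if $X'\ne X$, a set of $O(1)$ points, together with the points of $X$ when $X'=L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $u=\int\omega$ and $u'=\int\omega'$ so that both blocks are $\{1,\dots,R\}$. The pairs of distinct points other than $\xi$ that are collinear with $\xi$ form a curve of bounded degree in $X\times X'$. On it, $du'/du$ is a rational function of bounded degree. Suppose first that this function is nonconstant on every component. In the square $[1,R]^2$, the curve then consists of $O(1)$ points and strictly convex or concave arcs. By Jarn\'ik's theorem~\cite{Jar26}, each such arc contains $O(R^{2/3})$ integer points.

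Suppose instead that $\omega$ and $\omega'$ are proportional on a component $\Gamma$. If $X'=X$, then $\Gamma$ is the graph of the involution of $X$ with centre $\xi$. This involution preserves $X\cap L$. Since $\xi\notin L$, it follows that $\xi$ is the pole of $L$.

Let $X'\ne X$ and $\xi\notin X$. Take either of the two complex tangents from $\xi$ to $X$. Suppose that it is not tangent to $X'$ and contains no pole of $\omega'$. Over its point of tangency, $\Gamma\to X$ is unramified and $\Gamma\to X'$ is ramified. So the pullback of $\omega'$ vanishes there and that of $\omega$ does not, which is impossible. Both tangents therefore belong to a fixed set of at most eight lines, leaving $O(1)$ choices for $\xi$. If $X'$ is a conic, the same argument applies when $\xi\notin X'$, and $|X\cap X'|\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $H$ consist of the hull lines and the radial lines. An \emph{$H$-vertex} is a vertex, other than a pole, on at least two lines of $H$.

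\smallskip
\emph{Step 1: almost all of $H$ is partitioned into blocks.}
The hypotheses of Lemma~\ref{lem:growth} hold for $G=P$. Since $h\ge r$, we obtain $h=r+o(n)$, and for fixed $k$ only $o(n)$ non-hull graphs have depth at most $k+1$.

Suppose that $x_{i,i+k}$ is not strictly above all non-hull graphs. Follow $\ell_i$ from the envelope until it first meets one of them. This gives a $(k+1)$-visible crossing of $\ell_i$ with a non-hull graph. By Lemma~\ref{lem:visible}, this happens for only $o(n)$ indices $i$.

For every other $i$, convexity shows that no non-hull graph enters the region between $x_{i,i+k}$ and the envelope. The hull lines cut this region into quadrilaterals, apart from triangles along the envelope. Meridians alone must triangulate each quadrilateral. So exactly one meridian enters it, and that meridian is a diagonal.

Take $k=200R$. For all but $o(n)$ indices $a$, the vertices $x_{a,a+50R}$ and $x_{a,a+50R+1}$ are then $R$-deep. They lie on $2r-o(n)$ distinct meridians. Each has one family of consecutive radial lines and two families of consecutive hull lines. Its cubic is therefore the union of $L$ and a smooth conic.

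The transformation $T$ of Lemma~\ref{lem:cubic} maps the arc between two consecutive members of a family to the next such arc. It preserves a differential whose poles are its fixed points. Thus any $R$ consecutive members form a block.

Letting $R\to\infty$ sufficiently slowly, we partition all but $o(n)$ lines of $H$ into blocks of consecutive hull lines or consecutive radial lines. Write $X(\ell)$ for the conic of the block of a hull line $\ell$.

\smallskip
\emph{Step 2: almost all $H$-vertices carry no unexpected line.}
Rotate a dual line about $\xi\in P$. Its direction and its two intersections with the boundary of the convex hull move monotonically. So $\xi$ is collinear with pairs from only $O(n/R)$ pairs of blocks. Sum Lemma~\ref{lem:convex} over these pairs and over $\xi$. Each isolated exceptional point contributes $O(R)$ for its pair of blocks, so the total is $O(n^2R^{-1/3})=o(n^2)$. Consequently all but $o(n^2)$ of the $H$-vertices are \emph{regular}, meaning that their lines in $H$ belong to blocks and that:
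\begin{itemize}
\item if the vertex lies on two hull lines, it lies on no other graph;
\item if it lies on a hull line $\ell$ and a meridian, every graph through it belongs to $X(\ell)$.
\end{itemize}

\smallskip
\emph{Step 3: almost all crossings of hull lines lie on meridians.}
Let $x=x_{ij}$ be regular and on neither the upper nor the lower envelope. We claim that the third side of the chamber to its right, between $\ell_i$ and $\ell_j$, is a meridian. Suppose that it is a graph $p$. If $p$ passes above $x$, then it lies above $\ell_i$ throughout the half-turn preceding the next vertex of $\ell_i$. That half-turn contains the side of the upper envelope on $\ell_i$, a contradiction. If $p$ passes below $x$, the same argument applies to $\ell_j$ and the following half-turn. The chamber to the left is symmetric.

The four neighbours of $x$ along $\ell_i$ and $\ell_j$ therefore lie on meridians. After discarding $o(n^2)$ vertices $x$, we may assume that these neighbours are regular.

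Suppose that $x$ itself is not on a meridian. The third side of the chamber above $x$ is then a graph $p$ through two of these neighbours, so $p\in X(\ell_i)\cap X(\ell_j)$. If the two conics differ, there are at most four choices of $p$ for the pair of blocks, and so $O(R)$ choices of $x$. If they agree, parametrize the conic by $\ell_i$ and by $\ell_j$, as in Lemma~\ref{lem:cubic}. This shows that $p$ is within two steps of both $\ell_i$ and $\ell_j$ in the cyclic order of $\A\cap X(\ell_i)$, leaving $O(1)$ choices of $j$ for each $i$. The two cases account for $o(n^2)$ vertices.

Thus almost all $x_{ij}$ are regular and lie on meridians. We record two consequences. First, $\ell_j\in X(\ell_i)$ for almost all pairs, so a single conic $X$ contains all but $o(n)$ hull lines.

Second, call a vertex \emph{pure} if its lines are exactly two hull lines and a radial line. Since $h=r+o(n)$, the pure vertices account for all but $o(n^2)$ of the $hr$ pairs of a hull line and a radial line. Hence all but $o(n^2)$ of the $H$-vertices are pure. If a pure vertex and its four neighbours along hull lines are pure, then its six chambers have all their sides in $H$. Its other two neighbours are then $H$-vertices as well. So all but $o(n^2)$ of the $H$-vertices are pure and have only pure neighbours.

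\smallskip
\emph{Step 4: $H$ is almost a regular arrangement.}
The real points of $X\setminus L$ and of $L\setminus X$ can each be identified with one group, namely $\R/\Z$, $\R$, or $\R\times\Z/2\Z$. Under this identification, two distinct points of $X$ and one of $L$ are collinear exactly when their sum is zero~\cite[Section~7]{GT13}.

We use the following consequence of~\cite[Proposition~A.5]{GT13}. Let $U,W$ be subsets of an abelian group, each of size $r+o(r)$, such that all but $o(r^2)$ pairs from $U$ have their sum in $W$. Then $U$ and $W$ differ in $o(r)$ elements from cosets $a+F$ and $2a+F$ of a finite subgroup $F$.

By Step 3 this applies, so the group is $\R/\Z$. After an affine change of the dual plane, $X$ is the unit circle and $H$ differs in $o(n)$ elements from a set $\mathcal M$. This set consists of the vertices of an inscribed regular $m$-gon and their $m$ chord directions, where $m=r+o(n)$. The hull lines on $X$ are $o(1)$-dense in the circle, so $P$ lies in the concentric disc of radius $1+o(1)$.

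\smallskip
\emph{Step 5: $G=\A\setminus H$ has $o(n)$ elements.}
Suppose not. Step 3 allows us to apply Lemma~\ref{lem:growth}(a) with $R=20$. We obtain a constant times $n^2$ patches with one family in $H$ and two in $G$. The first family consists of $41$ lines of $H$ that are consecutive along some $\xi\in G$.

Rotate a dual line about $\xi$. If it meets the unit circle at the angles $\psi$ and $\psi'$, its direction is $(\psi+\psi'+\pi)/2$. When $\xi$ is inside the circle, both angles increase. In any interval of the rotation, the numbers of polygon vertices and of chord directions swept out therefore differ by at most three. When $1\le|\xi|\le1+o(1)$, the same holds provided the interval avoids the $o(n)$ polygon vertices on the near side of the circle and the $o(1)$-range of directions that miss it.

Since $H$ and $\mathcal M$ differ in $o(n)$ elements, all but $o(n)$ sets of $41$ consecutive lines of $H$ along $\xi$ contain at least four radial lines and a hull line. Such a set lies on no irreducible curve of degree at most three, so by Lemma~\ref{lem:cubic} it is not a family. Hence there are only $o(n^2)$ such patches, a contradiction.

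\smallskip
\emph{Step 6: conclusion.}
Now $\A$ differs from $\mathcal M$ in $o(n)$ lines. Let $\A_0=\A\cap(\mathcal M\cup\{\xi_0\})$, where $\xi_0$ is the centre of the circle. Add the lines of $\A\setminus\A_0$ to $\A_0$ one at a time.

Each vertex of $\mathcal M$ is the common point of the radial lines, one of $m$ double points on a conic, or a crossing of two polygon lines. An added line $\xi$ contains no vertex of the last kind if $\xi\in L$. Otherwise it contains $O(m^{2/3})$ of them, by Lemma~\ref{lem:convex}(i) with the whole polygon as a block. So $\xi$ contains only $o(n)$ vertices of the arrangement to which it is added.

Each of these vertices lies on at most two polygon lines, so $\xi$ creates at least $m-o(n)$ new double points. Adding $\xi$ therefore increases $\Delta$. Since $\Delta(\A_0)\ge0=\Delta(\A)$ by~\eqref{eq:melchior}, we have $\A=\A_0$.

Apart from the given vertex, every vertex of multiplicity greater than three now lies on $\xi_0$ and has multiplicity four. By~\eqref{eq:weight}, $t_2=O(n)$. This contradicts the theorem of Panov and Tahar quoted in the introduction.
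\end{proof}

\section{Proof of the quadratic bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that a sequence of sporadic arrangements has $t_2/n^2\to0$. Then $n\to\infty$, since $t_2\ge3$. By part (b), the maximum multiplicity $m_{\max}$ is $o(n)$.

By the Szemer\'edi--Trotter theorem~\cite{ST83}, there are $O(n^2/k^3+n/k)$ vertices of multiplicity at least $k$. Summing over dyadic ranges and using~\eqref{eq:weight}, the number of pairs of lines meeting at non-triple vertices is
\[
 O\bigl(kt_2+n^2/k+n\,m_{\max}\bigr)
\]
for every $k\ge4$. It is therefore $o(n^2)$.

Take $\varepsilon=1/100$, and fix $R$ large enough for Propositions~\ref{prop:cubics} and~\ref{prop:additive}. All but $\varepsilon n^2+o(n^2)$ triple points are deep and have their cubic in a list of $s=O(1)$ curves. A reducible cubic has a linear component, which contains at most $m_{\max}$ members of $\A$. It therefore occurs at no more than $n\,m_{\max}=o(n^2)$ vertices.

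Let $k_1,k_2,\dots$ be the numbers of lines on the irreducible cubics in the list. Counting pairs, and using B\'ezout's theorem, gives
\[
 \sum_i\binom{k_i}2\ge\binom n2-3\varepsilon n^2-o(n^2),\qquad \sum_ik_i\le n+9s^2 .
\]
Hence some $k_i\ge(0.94-o(1))n$. However, Panov and Tahar~\cite[Proposition~1.7]{PT24} proved that $n\ge\frac87k-3$ whenever $k$ lines of a simplicial arrangement lie on an irreducible cubic. This is a contradiction.
\end{proof}

\section{Rigidity of the arrangement of 51 lines}\label{sec:rigid}

Write $[a:b:c]$ for the line $ax+by+cz=0$, and put $\varphi=(1+\sqrt5)/2$. We recall the three parts of $\A_{51}$ from~\cite{Sil26}. The $15$ mirrors of the icosahedron are the coordinate lines and all sign changes of
\[
 q_1=[1:-\varphi:\varphi^{-1}],\qquad q_2=[\varphi^{-1}:1:-\varphi],\qquad q_3=[-\varphi:\varphi^{-1}:1].
\]
Six further lines are the cyclic shifts of $[1:0:\pm\varphi]$. The last $30$ lines form five sets of six, permuted transitively by the icosahedral group. One of these sets consists of the cyclic shifts of $[1:\pm\sqrt\varphi:0]$.

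\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Take a realization over $F\subseteq\mathbb C$. Normalize it over $F$ so that the coordinate mirrors are standard and the lines $q_i=[a_i:b_i:c_i]$ meet at $(1:1:1)$.

The four lines associated with $q_i$ meet in pairs on the coordinate lines. The other three are therefore obtained from $q_i$ by multiplying its first, second, or third coordinate by scalars $\lambda_1,\lambda_2,\lambda_3\ne1$, with $\lambda_1\lambda_2=\lambda_2\lambda_3=\lambda_3\lambda_1=1$. So they are again the sign changes of $q_i$.

Put $t=a_2/b_2$, $t'=b_3/c_3$, and $t''=c_1/a_1$. The fivefold points of the mirrors give $a_1/b_1=-t$, $b_2/c_2=-t'$, and $c_3/a_3=-t''$. Since $a_i+b_i+c_i=0$, we obtain
\[
 t'=\frac1{1+t},\qquad t''=\frac1{1+t'},\qquad t=\frac1{1+t''}.
\]
Hence $t=t'=t''$ and $t^2+t=1$. The mirrors are thus the standard ones, with $\varphi$ replaced by the root $\phi=1/t$ of $\phi^2=\phi+1$. Each of the next six lines contains five double points of the mirrors, so these lines are determined too.

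The six lines of the set described above pass through the coordinate vertices. They are therefore
\[
 [1:\epsilon s_{1,\epsilon}:0],\qquad [0:1:\epsilon s_{2,\epsilon}],\qquad [\epsilon s_{3,\epsilon}:0:1],\qquad \epsilon=\pm1.
\]
As in $\A_{51}$, a line of the first kind with sign $\epsilon$ meets a line of the second kind with sign $\epsilon'$ on $[1:0:-\epsilon\epsilon'\phi]$. These incidences and their cyclic shifts say that $s_{i,\epsilon}s_{i+1,\epsilon'}=\phi$ for all $i\in\Z/3\Z$ and all signs. So all six parameters equal a single $s\in F$ with $s^2=\phi$, and $s^4-s^2-1=0$.

If $F=\R$, then $\phi>0$, so $\phi=\varphi$. Both signs of $s$ give the same set of six lines. By symmetry, the other four sets are also the standard ones.
\end{proof}

\end{document}
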